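\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[2]{\left\{#1 \colon #2\right\}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1: #2.} }

\title{A short proof of the existence of composite N\'eel walls with prescribed winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a nonlocal Allen-Cahn type energy for maps $\R \to \Ss^1$ that describes N\'eel walls in
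a thin ferromagnetic film under an applied field $h = \cos\alpha$. Ignat and Moser proved that for
every $\ell \in \N$ it has a minimiser of winding number $\ell - \alpha/\pi$ when $h \le 1$ is close
enough to $1$. We give a short, self-contained proof. It shows that a profile whose walls are far
apart loses energy if we cut off its tails and push the remaining pieces together. Neither the
Euler-Lagrange equation, nor decay estimates, nor concentration-compactness are needed. The same
tools also give the accompanying non-existence theorem.
\end{abstract}

\section{Introduction}

This paper concerns a one-dimensional model for the transition layers, known as N\'eel walls, that
form in the magnetisation of a thin ferromagnetic film. Ignat and Moser \cite{IM19} showed that the
stray field can bind any number of large walls into a single energy minimising profile. Our purpose is
to give an elementary proof of their theorem. The physical background can be found in \cite{DKMO}.

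\subsection{The model}

Let $h \in [0,1]$ and $\alpha = \arccos h$. The energy of a map
$m = (m_1, m_2) \in H^1_\loc(\R; \Ss^1)$ is
\[
E_h(m) = \frac12 \left( \|m'\|_{L^2(\R)}^2 + [m_1 - h]^2 + \|m_1 - h\|_{L^2(\R)}^2 \right),
\]
where $[\,\cdot\,]$ is the seminorm of $\dot H^{1/2}(\R)$, that is,
\[
[f]^2 = \frac{1}{2\pi} \int_\R \int_\R \frac{(f(s) - f(t))^2}{(s - t)^2} \, ds \, dt.
\]
The three terms are called exchange, stray field, and anisotropy energy, in this order.

\subsection{N\'eel walls and winding number}

If $E_h(m) < \infty$, then $m_1 - h \in H^1(\R)$, so $m_1 \to h$ at $\pm\infty$. Hence a continuous
lifting $\phi$ of $m = (\cos\phi, \sin\phi)$ has limits $\phi(\pm\infty) \in 2\pi\Z + \{-\alpha, \alpha\}$.
We set
\[
\deg(m) = \frac{\phi(+\infty) - \phi(-\infty)}{2\pi}
\]
and
\[
\A_h(d) = \set{m \in H^1_\loc(\R;\Ss^1)}{E_h(m) < \infty, \ \deg(m) = d}.
\]
A passage from one of the states $(\cos\alpha, \pm\sin\alpha)$ to the next is a N\'eel wall. We call it
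large if it goes through $(-1,0)$ and small if it goes through $(1,0)$. A profile of winding number
$\ell - \alpha/\pi$ thus contains $\ell$ large walls, separated by $\ell - 1$ small ones that degenerate
when $h = 1$.

Minimisers consisting of a single wall were studied by Melcher \cite{Me} and by Chermisi and Muratov
\cite{CM}. Ignat and Moser \cite{IM17} treated the winding numbers $1$ and $2 - \alpha/\pi$ and made
conjectures about the higher ones, which they took up in \cite{IM19}.

\subsection{Main results}

Our main objective is a new proof of the following statement, which is \cite[Theorem 1]{IM19}.

\begin{theorem}[Existence] \label{thm:existence}
For each $\ell \in \N = \{1, 2, \dots\}$ there is a number $H_\ell^- \in (0,1)$ such that $E_h$ has a
minimiser in $\A_h(\ell - \alpha/\pi)$ whenever $H_\ell^- < h \le 1$.
\end{theorem}

Changing the sign of $m_2$ changes the sign of the winding number, and the constant map $(1,0)$ has no
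energy for $h = 1$. So we also recover \cite[Corollary 2]{IM19}.

\begin{corollary}
Each of the sets $\A_1(\ell)$, $\ell \in \Z$, contains a minimiser of $E_1$.
\end{corollary}

With one more estimate we obtain the complementary result \cite[Theorem~3]{IM19}. It plays no part in
the proof of Theorem \ref{thm:existence}.

\begin{theorem}[Non-existence] \label{thm:non-existence}
For each $\ell \in \N$ there is a number $H_\ell^+ \in (0,1)$ such that $E_h$ has no minimiser in
$\A_h(\ell)$ and none in $\A_h(\ell + \alpha/\pi)$ whenever $H_\ell^+ < h < 1$.
\end{theorem}

We do not revisit the description of the shape of minimisers in \cite[Theorem~4]{IM19}.

The idea behind Theorem \ref{thm:existence} is as follows. Take any admissible profile with bounded
energy and cut off $h - m_1$ at distance $R$ from the walls. This saves anisotropy energy, and the
saving absorbs most of the error in the other two terms. What is left is of order
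$(1 + M^2)R^{-3}$, where $M$ is the mass of the truncated function. If the outermost walls are far apart
and $h$ is close to $1$, then pushing the pieces together lowers the stray field energy by an amount of
order $MR^{-2}$. We do not need a bound on $M$ that is uniform in $R$: the Cauchy-Schwarz inequality gives
$M \lesssim \sqrt R$, and this already makes the gain larger than the cost. Therefore, the walls of a
minimising sequence stay together, and the direct method applies.

\subsection{Relation to earlier work}

The proof in \cite{IM19} starts from the Euler-Lagrange equation. It derives local estimates for the
harmonic extension of $m_1 - h$, bootstraps them to decay and $L^1$-estimates for minimisers, and uses
these to truncate minimisers, with different constructions for $h < 1$ and $h = 1$. Existence then
follows from a concentration-compactness theorem and an induction over partitions of the winding
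number, which begins with the known results for a single wall. None of these steps is needed here. The
reason is that our localisation estimate (Lemma \ref{lem:localisation}) holds for every profile of finite
energy and is uniform up to $h = 1$, so it can be applied to a minimising sequence itself.

Several ideas are borrowed, although no result is assumed. The underlying mechanism is due to Ignat and
Moser \cite{IM17, IM19}: parts of $h - m_1$ with equal signs attract, parts with opposite signs repel, and
the two outermost large walls hold the profile together. The formulation in terms of $m_1$ alone and the
multiplication of $h - m_1$ by a cut-off function appear in \cite{IM17}. The splitting used for Theorem
\ref{thm:non-existence} is that of \cite{IM19}; there we contribute only a shorter route to the
$L^1$-estimate. Inequality \eqref{eqn:IMS} is a pointwise form of the IMS localisation formula for
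$\sqrt{-\Delta}$, for which see Lieb and Yau \cite{LY}. Finally, comparison with a competitor of bounded
diameter is a familiar way to prove existence in nonlocal isoperimetric problems; see, e.g., \cite{KM}.

\section{Preliminaries}

From now on, $\frac12 < h \le 1$, so that $0 \le \alpha < \frac\pi3$. We fix $\ell \in \N$. We write
$\|\cdot\|_p$ for the norm of $L^p(\R)$ and $f_\pm = \max\{\pm f, 0\} \ge 0$. Plancherel's theorem gives
the standard inequality
\begin{equation} \label{eqn:interpolation}
[f]^2 \le \|f\|_2 \|f'\|_2, \quad f \in H^1(\R).
\end{equation}

\subsection{A scalar representation of the problem}

We work with the function $f = h - m_1$. Let
\[
D(y) = 1 - (h - y)^2, \quad h - 1 \le y \le h + 1.
\]
For $f \in H^1(\R)$ with values in $[h-1, h+1]$, set $e(f) = (f')^2/D(f)$ where $D(f) > 0$ and $e(f) = 0$
elsewhere. The derivative of a Sobolev function vanishes almost everywhere on each level set, so
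$(f')^2 = D(f) e(f) \le e(f)$ almost everywhere. For the same reason,
\begin{equation} \label{eqn:phase}
e(f) = (\phi')^2 \quad \text{a.e.} \qquad \text{if $f = h - \cos\phi$ with $\phi \in H^1_\loc(\R)$.}
\end{equation}
Define
\[
F(f) = \int_\R e(f) \, dx + [f]^2 + \|f\|_2^2,
\]
and let $X$ be the set of all such $f$ with $F(f) < \infty$. By \eqref{eqn:phase}, we have
$F(h - m_1) = 2E_h(m)$ for every $m$ of finite energy.

Let $X_\ell$ consist of all $f \in X$ for which there are points $a_1 < \dots < a_N$, with $N = 2\ell - 1$,
such that
\begin{equation} \label{eqn:walls}
h - f(a_n) = (-1)^n
\end{equation}
for all $n$. The next lemma reduces Theorem \ref{thm:existence} to the minimisation of $F$ in $X_\ell$.

\begin{lemma} \label{lem:scalar}
If $f \in X$, then $\vartheta = \arccos(h - f) \in H^1_\loc(\R)$. Moreover,
\[
X_\ell = \set{h - m_1}{m \in \A_h(\ell - \alpha/\pi)}.
\]
\end{lemma}

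\begin{proof}
For $0 < \lambda < 1$, the derivative of $\arccos(\lambda(h - f))$ is bounded in modulus by
$\sqrt{e(f)} \in L^2(\R)$. Letting $\lambda \nearrow 1$, we obtain the first claim.

A map $m \in \A_h(\ell - \alpha/\pi)$ has a lifting with $\phi(-\infty) = \pm\alpha$ and
$\phi(+\infty) \ge 2\pi\ell - 3\alpha > N\pi$. If $a_n$ is the first point where $\phi = n\pi$, then
\eqref{eqn:walls} holds for $f = h - m_1$.

Conversely, let $f \in X_\ell$. Put $a_0 = -\infty$ and $a_{N+1} = +\infty$, and between $a_n$ and $a_{n+1}$ set
\begin{equation} \label{eqn:lifting}
\phi = \begin{cases} n\pi + \vartheta & \text{if $n$ is even}, \\ (n+1)\pi - \vartheta & \text{if $n$ is odd}. \end{cases}
\end{equation}
The pieces match by \eqref{eqn:walls}, so $\phi \in H^1_\loc(\R)$. We have $\cos\phi = h - f$, and $\phi$ runs
from $\alpha$ to $2\pi\ell - \alpha$. Hence $(\cos\phi, \sin\phi) \in \A_h(\ell - \alpha/\pi)$.
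\end{proof}

Suppose that $\phi$ moves with unit speed between two points of $2\pi\Z + \{-\alpha, \alpha\}$ over an interval
of length $\lambda$ and is constant on either side. Then $F(h - \cos\phi) \le 7\lambda$ by
\eqref{eqn:interpolation} and \eqref{eqn:phase}. In particular,
\begin{equation} \label{eqn:upper}
\inf_{X_\ell} F \le B - 1, \quad \text{where } B = 70\ell.
\end{equation}
If $F(f) \le B$, then $|f(x) - f(a)| \le \sqrt{B|x - a|}$. So large walls cannot be thin:
\begin{equation} \label{eqn:core}
F(f) \le B \text{ and } f(a) = h + 1 \quad \Longrightarrow \quad f \ge \tfrac12 \text{ in } [a - 1/B, a + 1/B].
\end{equation}
We write $\mu = 1/(2B)$.

\subsection{Attraction and repulsion}

\begin{lemma} \label{lem:splitting}
Let $f_1, \dots, f_k \in X$ with $f_i f_j \equiv 0$ for $i \ne j$. Then their sum belongs to $X$ and
\[
F(f_1 + \dots + f_k) = \sum_{i} F(f_i) - \frac1\pi \sum_{i \ne j} \int_\R \int_\R \frac{f_i(s) f_j(t)}{(s-t)^2} \, ds \, dt,
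\]
with absolutely convergent integrals.
\end{lemma}

\begin{proof}
The two local terms are additive. For the stray field energy, expand the square and use
\[
(f_i(s) - f_i(t))(f_j(s) - f_j(t)) = -f_i(s)f_j(t) - f_i(t)f_j(s), \quad i \ne j.
\]
The same identity for $|f_i|$ and $|f_j|$, with the Cauchy-Schwarz inequality, gives absolute convergence.
\end{proof}

\section{Localisation}

Given a finite, non-empty set $A \subset \R$ with $|A|$ elements and a number $R > 0$, define
\begin{equation} \label{eqn:cut-off}
\rho(x) = \min\left\{1, \frac{\dist(x, A)}{R}\right\}, \qquad \theta = \frac\pi2 \rho^2, \qquad \eta = \cos^2\theta.
\end{equation}
Thus $\eta = 1$ on $A$, and $\eta = 0$ at distance $R$ or more from $A$.

\begin{lemma} \label{lem:localisation}
There is a universal constant $C_0$ such that for all $f \in X$ and all $R \ge 16\pi$, the function
$g = \eta f$ belongs to $X$ and satisfies
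\[
F(g) \le F(f) + \frac{C_0}{R^3} \left(|A| + \|g\|_1^2\right).
\]
\end{lemma}

\begin{proof}
Clearly $g \in H^1(\R)$, with values in $[h-1, h+1]$. We estimate the change in each of the three energies
in terms of $r = \rho^2 |f|$.

\step{1}{anisotropy energy}
As $1 - \eta^2 \ge \sin^2\theta \ge \rho^4$, we have
\begin{equation} \label{eqn:anisotropy}
\|g\|_2^2 \le \|f\|_2^2 - \|r\|_2^2.
\end{equation}

\step{2}{exchange energy}
We first observe that
\[
D(g) - \eta^2 D(f) = (1 - \eta)\left((1 + \eta)(1 - h^2) + 2h\eta f\right) \ge \eta(1 - \eta)|f|.
\]
Where $f \ge 0$, the inequality holds because $2h \ge 1$. Where $f < 0$, we have $|f| \le 1 - h$, and so
$(1 + \eta)(1 - h^2) \ge 2\eta(1 + h)|f|$, which is again sufficient. Since
$|\eta'| = 2|\theta'|\sqrt{\eta(1 - \eta)}$, the Cauchy-Schwarz inequality in $\R^2$ gives
\[
\begin{split}
(g')^2 & \le \left(\sqrt{e(f)} \cdot \eta\sqrt{D(f)} + 2|\theta'|\sqrt{|f|} \cdot \sqrt{\eta(1-\eta)|f|}\right)^2 \\
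& \le \left(e(f) + 4(\theta')^2|f|\right) D(g).
\end{split}
\]
That is, $e(g) \le e(f) + 4\pi^2 (\rho')^2 r$. Now $|\rho'| \le 1/R$, and $\rho'$ vanishes outside a set of measure
at most $2|A|R$. Hence
\begin{equation} \label{eqn:exchange}
\int_\R e(g) \, dx \le \int_\R e(f) \, dx + 4\pi^2 \sqrt{2|A|} \, R^{-3/2} \|r\|_2.
\end{equation}

\step{3}{stray field energy}
For $y, z, \beta, \gamma \in \R$,
\begin{equation} \label{eqn:IMS}
(y\cos\beta - z\cos\gamma)^2 \le |y e^{i\beta} - z e^{i\gamma}|^2 \le (y - z)^2 + |yz| (\beta - \gamma)^2.
\end{equation}
We use this twice, once for each factor $\cos\theta$ in $g = f\cos^2\theta$, and obtain
\[
(g(s) - g(t))^2 \le (f(s) - f(t))^2 + 2|f(s)f(t)| (\theta(s) - \theta(t))^2.
\]
Let $K(x) = \min\{R^{-2}, x^{-2}\}$. As $|\rho(s) - \rho(t)| \le \min\{1, |s-t|/R\}$,
\[
\frac{(\theta(s) - \theta(t))^2}{(s-t)^2} \le \frac{\pi^2}{2} \left(\rho(s)^2 + \rho(t)^2\right) K(s - t).
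\]
By symmetry in $s$ and $t$, it follows that $[g]^2 \le [f]^2 + \pi \int_\R r \, (K * |f|) \, dx$. Furthermore,
$|f| = |g| + |f|\sin^2\theta \le |g| + 2r$, while $\|K\|_2 \le 2R^{-3/2}$ and $\|K\|_1 = 4/R$. Young's
convolution inequality therefore yields
\begin{equation} \label{eqn:stray}
[g]^2 \le [f]^2 + \pi \|r\|_2 \left(2R^{-3/2} \|g\|_1 + 8R^{-1} \|r\|_2\right).
\end{equation}

\step{4}{conclusion}
Adding \eqref{eqn:anisotropy}, \eqref{eqn:exchange}, and \eqref{eqn:stray} and using $8\pi/R \le \frac12$, we find that
\[
F(g) - F(f) \le -\frac12 \|r\|_2^2 + P \|r\|_2 \le \frac{P^2}{2},
\]
where $P = R^{-3/2} \bigl(4\pi^2\sqrt{2|A|} + 2\pi\|g\|_1\bigr)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Existence of minimisers}

We first bound the width of any profile whose energy is nearly minimal. For exact minimisers, a bound
of this kind is deduced in \cite{IM19} from the existence theory. Here the order is reversed.

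\begin{proposition} \label{prop:width}
There are numbers $H \in (\frac12, 1)$ and $\Lambda, \delta > 0$, depending only on $\ell$, with the following
property. If $H < h \le 1$ and $f \in X_\ell$ satisfies $F(f) < \inf_{X_\ell} F + \delta$, then any points
$a_1 < \dots < a_N$ as in \eqref{eqn:walls} satisfy $a_N - a_1 \le \Lambda$.
\end{proposition}

\begin{proof}
Fix $R \ge 16\pi$, depending only on $\ell$, so large that with $L = 4NR$,
\begin{equation} \label{eqn:choice}
\kappa := \frac{\mu}{4\pi L^2} - \frac{C_0}{R^3} \left(\frac{N}{\mu} + 4\sqrt{LB}\right) > 0.
\end{equation}
This is possible, as the first term is a positive multiple of $R^{-2}$ and the second is $O(R^{-5/2})$. Set
\[
H = 1 - \frac{\mu R^2}{8L^3}, \qquad \Lambda = 4L + 2, \qquad \delta = \min\{1, \mu\kappa\}.
\]
Let $h$ and $f$ be as in the statement, so that $F(f) \le B$ by \eqref{eqn:upper}. Assume for contradiction
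that $a_N - a_1 > \Lambda$.

\step{1}{cut off the tails}
Let $g = \eta f$, with $\eta$ as in \eqref{eqn:cut-off} for $A = \{a_1, \dots, a_N\}$. Then $g = f$ on $A$, and
$g$ is supported in the set
\[
U = \set{x \in \R}{\dist(x, A) < 2R},
\]
whose measure is at most $L$. As $N$ is odd, both outermost walls are large: $f(a_1) = f(a_N) = h + 1$.
Within distance $1/B$ of either point, we have $\eta \ge \frac12$, and hence $g \ge \frac14$ by
\eqref{eqn:core}. Thus
\begin{equation} \label{eqn:outer}
\int_{a_1 - 1}^{a_1 + 1} g_+ \, dx \ge \mu \quad \text{and} \quad \int_{a_N - 1}^{a_N + 1} g_+ \, dx \ge \mu.
\end{equation}
Let $M = \|g_+\|_1$. By \eqref{eqn:outer}, the Cauchy-Schwarz inequality, and the bound $g_- \le 1 - h$,
\begin{equation} \label{eqn:masses}
\mu \le M \le \sqrt{LB} \quad \text{and} \quad \|g_-\|_1 \le (1 - h)L \le \frac{\mu R^2}{8L^2}.
\end{equation}
In particular, $\|g\|_1 \le 2M$, and Lemma \ref{lem:localisation} implies that
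\begin{equation} \label{eqn:cost}
F(g) \le F(f) + \frac{C_0}{R^3}(N + 4M^2) \le F(f) + \frac{C_0 M}{R^3} \left(\frac N\mu + 4\sqrt{LB}\right).
\end{equation}

\step{2}{push the pieces together}
Let $\tau(x)$ be the measure of $U \cap (-\infty, x)$. This map translates the components of $U$, preserving
their order, to adjacent intervals in $[0, L]$. Define $\hat g(\tau(x)) = g(x)$ for $x \in U$, and $\hat g = 0$
elsewhere. Since $g$ vanishes within distance $R$ of $\partial U$, we have $\hat g \in X_\ell$, with the points
$\tau(a_n)$ in place of $a_n$. We apply Lemma \ref{lem:splitting} to the restrictions of $g$ to the components
of $U$, and then to their translates. This gives
\[
F(g) - F(\hat g) = \frac1\pi \int_U \int_U g(s) g(t) q(s,t) \, ds \, dt,
\]
where
\[
q(s,t) = \frac{1}{(\tau(s) - \tau(t))^2} - \frac{1}{(s-t)^2}.
\]
For $s, t \in U$ with $s \ne t$, the kernel has the following properties.
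\begin{itemize}
\item As $|\tau(s) - \tau(t)| \le \min\{|s - t|, L\}$, we have $q \ge 0$, and $q \ge 1/(2L^2)$ if $|s - t| \ge 2L$.
\item If $g(s)g(t) \ne 0$, then $q \le 1/R^2$. Indeed, either $s$ and $t$ lie in the same component and $q = 0$,
or else $|\tau(s) - \tau(t)| \ge 2R$.
\end{itemize}
Every point $s$ has distance at least $2L + 1$ from $a_1$ or from $a_N$. So whenever $g(s) > 0$, it follows
from \eqref{eqn:outer} and \eqref{eqn:masses} that
\[
\int_U (g_+(t) - 2g_-(t)) q(s,t) \, dt \ge \frac{\mu}{2L^2} - \frac{2\|g_-\|_1}{R^2} \ge \frac{\mu}{4L^2}.
\]
Discarding the nonnegative contribution of $g_-(s)g_-(t)$ and using the symmetry of $q$, we conclude that
\begin{equation} \label{eqn:gain}
F(g) - F(\hat g) \ge \frac1\pi \int_U g_+(s) \int_U (g_+(t) - 2g_-(t)) q(s,t) \, dt \, ds \ge \frac{\mu M}{4\pi L^2}.
\end{equation}

\step{3}{compare cost and gain}
By \eqref{eqn:choice}, \eqref{eqn:cost}, and \eqref{eqn:gain},
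\[
F(\hat g) \le F(f) - \kappa M \le F(f) - \delta < \inf_{X_\ell} F,
\]
which is impossible because $\hat g \in X_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $H_\ell^- = H$ and $H < h \le 1$. Take a minimising sequence $(f_k)$ for $F$ in $X_\ell$, with points
$a_1^k < \dots < a_N^k$ as in \eqref{eqn:walls}. After translations, we may assume that $a_1^k = 0$. By
Proposition \ref{prop:width}, all of these points lie in $[0, \Lambda]$ for large $k$. The sequence is bounded in
$H^1(\R)$, so along a subsequence, $f_k \to f \in H^1(\R)$ locally uniformly and $a_n^k \to a_n$ for every $n$. Then
\eqref{eqn:walls} holds in the limit, and this also forces $a_n < a_{n+1}$.

The functions $\vartheta_k = \arccos(h - f_k)$ converge locally uniformly to $\arccos(h - f)$, and
$\int_\R e(f_k) \, dx = \|\vartheta_k'\|_2^2$ by Lemma \ref{lem:scalar} and \eqref{eqn:phase}. Hence the exchange
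energy is lower semicontinuous along the subsequence. By Fatou's lemma, so are the other two terms of $F$.
Therefore, $f$ minimises $F$ in $X_\ell$, and Lemma \ref{lem:scalar} provides a minimiser of $E_h$ in
$\A_h(\ell - \alpha/\pi)$.
\end{proof}

\begin{remark}
As $N$, $B$, and $1/\mu$ are all of order $\ell$, condition \eqref{eqn:choice} holds for $R = C\ell^8$ with a large
universal constant $C$. So we may take $H_\ell^- = 1 - c\ell^{-12}$ with a universal constant $c > 0$. We have not
tried to optimise the exponent.
\end{remark}

\subsection{Non-existence of minimisers}

\begin{proof}[Proof of Theorem \ref{thm:non-existence}]
Let $\frac12 < h < 1$, and suppose that $m$ minimises $E_h$ in $\A_h(d)$ for $d = \ell$ or $d = \ell + \alpha/\pi$. In
this proof, we set $N = 2\ell - 1$ in the first case and $N = 2\ell$ in the second. We may assume that $m$ has a
lifting with $\phi(-\infty) = -\alpha$. For $d = \ell + \alpha/\pi$ this is automatic, because
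$\cos 3\alpha \ne \cos\alpha$. For $d = \ell$ we replace $\phi(x)$ by $-\phi(-x)$ if necessary.

Let $Y$ be the set of all functions in $X$ that satisfy \eqref{eqn:walls} at some points $a_0 < a_1 < \dots < a_N$.
Then $f = h - m_1 \in Y$, since $\phi$ passes through $0, \pi, \dots, N\pi$. Conversely, formula \eqref{eqn:lifting}
for $n = -1, \dots, N$, now with $a_{-1} = -\infty$, turns any element of $Y$ into a map in $\A_h(d)$. So $f$
minimises $F$ in $Y$. The construction leading to \eqref{eqn:upper}, with $\lambda \le 3\pi\ell$, shows that
$F(f) \le B$. Let $A = \{a_0, \dots, a_N\}$ be a set of points as above for $f$, and let $w = f_-$.

\step{1}{we show that $\|w\|_1 \le C(1 - h)^{1/4}$ with $C = C(\ell)$}
Take $\rho$ as in \eqref{eqn:cut-off} with $R = (1-h)^{-1/2}$, and set $w_\eps = (w - \eps\rho^2)_+$ for $\eps > 0$.
Where $w_\eps > 0$, we have $D(-w_\eps) \ge D(-w) + \eps\rho^2$, as $2h \ge 1$. Thus on this set,
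\[
(w_\eps')^2 = (w' - 2\eps\rho\rho')^2 \le \left(e(-w) + 4\eps(\rho')^2\right) D(-w_\eps)
\]
by the Cauchy-Schwarz inequality. It follows that
\[
\int_\R e(-w_\eps) \, dx \le \int_\R e(-w) \, dx + \frac{8|A|\eps}{R}.
\]
Moreover, $[w_\eps] \le [w] + \eps[1 - \rho^2] \le [w] + 2\eps\sqrt{|A|}$ by \eqref{eqn:interpolation}.

As $w_\eps = w$ on $A$, the function $f_+ - w_\eps$ belongs to $Y$. In Lemma \ref{lem:splitting}, its interaction term
is no larger than that of $f = f_+ - w$, because $w_\eps \le w$. The minimality of $f$ therefore implies
$F(-w) \le F(-w_\eps)$, and so
\[
\int_\R \frac{w^2 - w_\eps^2}{\eps} \, dx \le \frac{8|A|}{R} + 4\sqrt{|A|} \, [w] + 4|A|\eps.
\]
The integrand is nonnegative and converges pointwise to $2\rho^2 w$ as $\eps \searrow 0$. We use Fatou's lemma and
add the inequality $\int_\R (1 - \rho^2) w \, dx \le 2|A|R(1 - h)$ to obtain
\[
\|w\|_1 \le 6|A|\sqrt{1 - h} + 2\sqrt{|A|} \, [w].
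\]
Finally, $(w')^2 \le (1 - h^2) e(f)$, so $[w]^2 \le B\sqrt{1 - h^2}$ by \eqref{eqn:interpolation}. This proves the
claim. We choose $H_\ell^+ \in (\frac12, 1)$ such that $\|w\|_1 < \mu$ for $h > H_\ell^+$, and we assume that $h$ lies
in this range.

\step{2}{the first small wall is repelled}
As $f(a_0) < 0 < f(a_1)$, there is a largest zero $b$ of $f$ in $(a_0, a_1)$. Let
$f_1 = -w \mathbf{1}_{(-\infty, b)}$ and $f_2 = f - f_1$. Then $f_1, f_2 \in X$ and $f_1 f_2 \equiv 0$. We have
$f_2 \ge 0$ in $(-\infty, a_1]$ and $f_2 \ge -w$ in $(a_1, \infty)$. By \eqref{eqn:core}, we also have $f_2 \ge \frac12$
in $[a_1 - 1/B, a_1] \subset (b, a_1]$. Hence for every $s < b$,
\[
\int_\R \frac{f_2(t)}{(s-t)^2} \, dt \ge \frac{\mu - \|w\|_1}{(a_1 - s)^2} > 0.
\]
Since $f_1 \le 0$ and $f_1 \not\equiv 0$, Lemma \ref{lem:splitting} gives $F(f_1) + F(f_2) < F(f)$.

\step{3}{move this wall away}
Apply Lemma \ref{lem:localisation} to $f_1$ and $f_2$, with the same set $A$ and a new, large value of $R$. The
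resulting functions $g_1, g_2$ have compact support and satisfy $\|g_i\|_1^2 \le 2|A|RB$, so the error terms are
$O(R^{-2})$. We may therefore fix $R$ such that $F(g_1) + F(g_2) < F(f)$. For large $T$, the function
$g_1(\,\cdot + T) + g_2$ belongs to $Y$, with the points $a_0 - T, a_1, \dots, a_N$. By Lemma \ref{lem:splitting}, its
energy tends to $F(g_1) + F(g_2)$ as $T \to \infty$. This contradicts the minimality of $f$.
\end{proof}

\end{document}
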